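\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\rel}{\mathit{rel}}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Cone}{Cone}

\begin{document}

\title[Relative Calabi--Yau structures and Lagrangian cobordisms]{Relative Calabi--Yau structures on Fukaya categories of Lagrangian cobordisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

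\begin{abstract}
Campling constructed a relative weak Calabi--Yau pairing on Biran and Cornea's Fukaya category of monotone Lagrangian cobordisms in $\C\times M$. We show that this pairing comes from a strong relative Calabi--Yau structure, in the sense of To\"en and Brav--Dyckerhoff, on the functor that sends a cobordism to its ends. We also classify such structures. Restriction to any one end is a bijection onto the Calabi--Yau structures on the Fukaya category of $M$, in both the weak and the strong version, and Campling's pairing is the only one compatible with the geometric structure on $M$.

The proof identifies the derived category of cobordisms having $N$ prescribed positions for their ends with that of a quiver of type $A_{N-1}$ with coefficients in the Fukaya category of $M$. The same geometric method proves Campling's conjecture that the cone decomposition associated to a cobordism is compatible with duality.
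\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Biran and Cornea \cite{BC13,BC14} organized the monotone Lagrangian cobordisms in $\C\times M$ into an $A_\infty$-category $\cF_c$. They used it to turn a cobordism into a cone decomposition of its ends in the Fukaya category $\cF$ of $M$. Since cobordisms have boundary, their Floer complexes satisfy a duality of Poincar\'e--Lefschetz type. Campling \cite{Cam} lifted this duality to the category $\cF_c$. She defined a bimodule by reversing the perturbation at infinity, and showed that a count of discs identifies its dual with the diagonal bimodule. This \emph{relative weak Calabi--Yau pairing} pulls back to the weak Calabi--Yau structure of $\cF$ along the functors $L\mapsto\gamma\times L$.

Her theorem leaves three questions open. First, the pairing is weak: it is dual to Hochschild homology and has no invariance under the circle action. Second, its coefficient bimodule is an extra datum. In the relative Calabi--Yau structures of To\"en \cite{Toe} and Brav--Dyckerhoff \cite{BD19} this bimodule is the cone of a functor, and \cite[\S4.2]{Cam} treats the two notions as distinct. Third, the theorem says nothing about uniqueness. Campling also conjectures that the pairing identifies the cone decomposition of a cobordism by left modules with the dual of its decomposition by right modules.

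We answer the three questions and prove the conjecture. Taking the ends of a cobordism defines a functor $\partial$ from $\cF_c$ to a sum of copies of $\cF$. Our main result, Theorem~\ref{thm:main}, says that $\partial$ has a strong relative Calabi--Yau structure, that its cone is Campling's bimodule, and that the underlying weak class is her pairing. More precisely, \emph{every} weak or strong Calabi--Yau structure on $\cF$ extends in exactly one way to a relative one on $\partial$. The conjecture is Theorem~\ref{thm:cone}. We make no assumption beyond those of \cite{Cam}; in particular, $\cF$ need not be smooth or finitely generated. As there, we work over $\Z_2$ and without gradings.

\subsection{Context and new ingredients}

Weak Calabi--Yau structures on Fukaya categories are due to Seidel \cite[\S12j]{Sei} and Sheridan \cite{She}. Ganatra \cite{Gan} lifted them to strong ones for compact Lagrangians, and remarked that relative structures might be expected for non-compact ones. Relative structures have since been found for Fukaya--Seidel categories in the weak form \cite{Chr}, for Legendrian contact homology, also in the weak form \cite{MS}, and for microlocal sheaves \cite{KL}. On the algebraic side, Brav and Dyckerhoff \cite[Corollary 6.5]{BD21} constructed a relative left structure on $A_n$-representations in a Calabi--Yau category, and Christ \cite{Chr} obtained right structures on the relative Waldhausen construction. These algebraic results predict the existence part of our theorem, once the category of cobordisms and its ends functor have been identified. That identification is our main geometric task.

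A link between cobordisms and type $A$ quivers has been pointed out by Tanaka \cite{Tan} and Miller \cite{Mil}. It was exploited by Bosshard \cite{Bos} in the wrapped setting, where the tools of \cite{GPS} are available. The closest monotone result is \cite[Theorem A]{BC17}, which decomposes a cobordism with ends on one side into products of arcs with its ends, over a Novikov field. We need generation over $\Z_2$ with ends on both sides, and we prove it directly. The idea of testing against a copy of a cobordism whose body has been moved far away comes from \cite{BC17}. Bottlenecks and the use of the open mapping theorem come from \cite{BC14}.

Two further ingredients are used. A lemma on winding numbers filters the Floer complex of any two families of cobordisms that cross along their ends, compatibly with module operations and with duality. A directed subcategory then computes the relative Hochschild and cyclic homology of $\partial$, and both turn out to equal those of a single copy of $\cF$.

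\subsection{Organization of the paper}

Sections~\ref{sec:alg} and~\ref{sec:geo} contain the algebraic and geometric background. Section~\ref{sec:ends} defines the ends functor and states the main theorem, which is proved in Section~\ref{sec:proof}. Section~\ref{sec:cone} treats cone decompositions.

\section{Algebraic preliminaries}\label{sec:alg}

We follow the conventions of \cite[\S2]{Cam}. Categories and bimodules are ungraded over $\Z_2$, homologically unital, and have finite-dimensional homology on each pair of objects. A functor is \textbf{strict} if its higher components vanish. We write $\Tw\cA$ for the category of twisted complexes, $\cA_\Delta$ for the diagonal bimodule, and $\cA^\vee$ for its linear dual.

\subsection{Hochschild and cyclic complexes}

Let $CC(\cA,\cQ)$ be the Hochschild chain complex with coefficients in a bimodule $\cQ$. The complex $CC(\cA)=CC(\cA,\cA_\Delta)$ is spanned by cyclic words of composable morphisms with one marked letter. Its differential applies $\mu$ to a block of consecutive letters in all possible ways, and the mark is inherited. Let $CC'(\cA)$ be spanned by cyclic words with one marked gap between letters, where blocks may not run across that gap. This is the bar complex of $\cA$ tensored with itself at its two endpoints: words are closed up, but the differential is the bar differential. It is acyclic by unitality.

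The \textbf{cyclic complex} is $\bigoplus_{q\ge0}C^{(q)}$, with $C^{(q)}=CC(\cA)$ for even $q$ and $C^{(q)}=CC'(\cA)$ for odd $q$. Its differential has an additional part $C^{(q)}\to C^{(q-1)}$. This sends a marked gap to the sum of the two adjacent letters, and a marked letter to the sum of all gaps. This is the usual cyclic bicomplex. We denote its homology by $HC(\cA)$. The inclusion of $C^{(0)}$ gives a map $HH(\cA)\to HC(\cA)$, and strict functors act on all these complexes.

We use Morita invariance (cf.\ \cite{Kel}) in the following form.

\begin{lem}\label{lem:morita}
Let $\cA\subset\cC$ be a subcategory whose inclusion is full and faithful on homology. Suppose that every object of $\cC$ is isomorphic in $H(\Tw\cC)$ to a twisted complex over $\cA$. Then $HH(\cA,\cQ)\to HH(\cC,\cQ)$ is an isomorphism for every $\cC$-bimodule $\cQ$, and so is $HC(\cA)\to HC(\cC)$.
\end{lem}

\begin{proof}
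The multiplication $\cC_\Delta\otimes_\cA\cC_\Delta\to\cC_\Delta$ is a quasi-isomorphism on objects of $\cA$, and hence on all objects. Its bimodule tensor product with $\cQ$ computes the first map. For the second map, filter by $q$.
\end{proof}

\subsection{Calabi--Yau structures and relative Calabi--Yau structures}

A class $\sigma\in HH(\cA,\cQ)^\vee$ is \textbf{non-degenerate} if the pairing
\[
H\cA(X,Y)\otimes H\cQ(Y,X)\longrightarrow H\cQ(X,X)\longrightarrow HH(\cA,\cQ)\xrightarrow{\ \sigma\ }\Z_2
\]
is perfect for all $X,Y$. Elements of $HH(\cA,\cQ)^\vee$ correspond bijectively to classes of bimodule morphisms $\cA_\Delta\to\cQ^\vee$. They also correspond to classes of morphisms $\cQ\to\cA^\vee$, naturally in $\cQ$. Non-degeneracy means that either morphism is a quasi-isomorphism \cite[\S\S2.4, 4.1]{Cam}, so it can be checked on generators. A \textbf{weak Calabi--Yau structure} is a non-degenerate element of $HH(\cA)^\vee$. A \textbf{strong} one is an element of $HC(\cA)^\vee$ that restricts to a weak one.

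For a strict functor $f:\cA\to\cB$, let $\Cone(f)$ be the cone of the bimodule morphism $\cA_\Delta\to f^*\cB_\Delta$, and let $\iota:f^*\cB_\Delta\to\Cone(f)$ be the inclusion. Let $HH(f)$ and $HC(f)$ be the homologies of the cones of $f_*$ on Hochschild and cyclic complexes. There are natural maps
\[
HH(\cB)\longrightarrow HH(f)\longleftarrow HH(\cA,\Cone(f)).
\]

\begin{defn}
A \textbf{weak relative Calabi--Yau structure} on $f$ is an element of $HH(f)^\vee$ whose restrictions along both maps are non-degenerate. A \textbf{strong} one is an element of $HC(f)^\vee$ that restricts to a weak one.
\end{defn}

The two conditions make the left and middle vertical arrows in the diagram of \cite[\S4.1]{BD19} equivalences, and hence also the third. A strong structure is therefore a relative right Calabi--Yau structure in their sense.

\section{Geometric preliminaries}\label{sec:geo}

\subsection{Cobordisms and their ends}

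Let $M$ be closed or tame at infinity, and let $\pi:\C\times M\to\C$ be the projection. We use the classes $\mathcal L^*_d(M)$ of Lagrangians and $\mathcal{CL}_d(\C\times M)$ of cobordisms from \cite{BC14,Cam}. Cobordisms are cylindrical outside $[0,1]\times\R$, and their ends lie over horizontal rays at integer heights.

A \textbf{slot} is a choice of side, left or right, together with a height. A cobordism occupies finitely many slots. We order the slots clockwise: first the left ones from bottom to top, then the right ones from top to bottom. For a set $S$ of slots, $\cC_S\subset\cF_c$ is the full subcategory of cobordisms with all ends in $S$. A \textbf{box} for a cobordism is a rectangle outside of which it is cylindrical.

\subsection{Floer data and discs}

Fix a profile function $h:\C\to\R$ as in \cite[\S5.3]{Cam}, with Hamiltonian vector field $(-\partial_yh,\partial_xh)$. Near the ray of a slot $e$, the function $h$ depends only on $x$. It has a non-degenerate maximum at the \textbf{bottleneck} $b_e$, where $x=-\frac32$ or $x=\frac52$, and it vanishes for $-1\le x\le2$. A Floer datum has \textbf{positive} or \textbf{negative profile} if its Hamiltonian is $h$ or $-h$ plus a vertical term at infinity. Each punctured disc $\Sigma$ carries a transition function $a:\Sigma\to[0,1]$, equal to $t$ on ends of positive profile and to $1-t$ on ends of negative profile.

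A puncture is \textbf{outgoing} if it is a positive profile output or a negative profile input. The following structures are all defined by discs with exactly one outgoing puncture:
\begin{itemize}
\item the operations of $\cF_c$, for which all punctures have positive profile;
\item the operations of the bimodule $\cF_c^{\rel}$ of negative profile Floer complexes, for which one input and the output have negative profile;
\item the cocycle $\sigma^{\cF_c}\in CC(\cF_c,\cF_c^{\rel})^\vee$ and the corresponding natural transformation $\delta^{\cF_c}$, for which there is an interior marked point, no output, and one input of negative profile.
\end{itemize}
The discs with an interior marked point also define $\sigma^\cF$ and $\delta^\cF$ on $M$. We use three known facts.

\smallskip\noindent\textbf{(F1) Duality} \cite[\S4.3 and Theorem 5.5]{Cam}. The classes of $\sigma^\cF$ and $\sigma^{\cF_c}$ are non-degenerate, and $\delta^\cF$ and $\delta^{\cF_c}$ are natural quasi-isomorphisms.

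\smallskip\noindent\textbf{(F2) Inclusion functors} \cite[\S4.2]{BC14}, \cite[\S\S6.4, 6.5]{Cam}. Let $\gamma$ be an embedded curve joining two slots. Modify $h$ on a compact set so that it has non-degenerate critical points $o_1,\dots,o_l$ on $\gamma$, with $l\equiv1\bmod4$. Those of odd index are maxima, and $o_1,o_l$ are the bottlenecks. For the objects $\gamma\times L$, use product data, perturbed horizontally near the minima. These data are regular for generic data on $M$.

Write $x^{(i,\pm)}$ for the chord over $o_i$ that corresponds to a chord $x$ in $M$. The differential of $x^{(i,\pm)}$ is $(\mu_1x)^{(i,\pm)}$, plus the terms $x^{(i-1,\pm)}+x^{(i+1,\pm)}$ when $i$ is odd in positive profile or even in negative profile. The formulas
\[
\bI_\gamma(x)=\sum_{i\text{ odd}}x^{(i,+)},\qquad i_\rel(x)=\sum_{i\text{ odd}}x^{(i,-)}
\]
define a strict functor to $\cF_c$ and a bimodule morphism from the diagonal to $\bI_\gamma^*\cF_c^\rel$. The induced map $(\bI_\gamma^\rel)_*$ to $HH(\cF_c,\cF_c^\rel)$ pulls $\sigma^{\cF_c}$ back to $\sigma^\cF$. A \textbf{relative weak Calabi--Yau pairing} is a non-degenerate element of $HH(\cF_c,\cF_c^\rel)^\vee$ whose pullback is also non-degenerate.

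\smallskip\noindent\textbf{(F3) Invariance} \cite{BC13,BC14}, \cite[\S\S8k, 10a]{Sei}. We may enlarge $\cF_c$ by further copies of objects, with their own data, and by cobordisms that are cylindrical only outside a compact subset of $(-1,2)\times\R$. Two objects are isomorphic in the homology category if they are joined by an exact Lagrangian isotopy that is stationary outside such a compact set. The isomorphisms count discs with one output and a moving boundary condition. That condition is fixed near the ends and its primitives are bounded, so compactness is unaffected. In particular, this applies to $\gamma\times L$ under any isotopy of $\gamma$ supported in such a compact set.

\section{The Fukaya category of cobordisms and its ends functor}\label{sec:ends}

The claims about moduli spaces made in this section are proved in Sections~\ref{sub:gates} and~\ref{sub:trans}.

\subsection{Split data}

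Let $h'$ agree with $h$ outside a compact subset of $(-\frac54,\frac94)\times\R$. A perturbation datum is \textbf{split} over an open set $U\subset\C$, with respect to $h'$, if on $U\times M$ it has the form
\[
\Theta=da\otimes h'+\Theta^M,\qquad J=(\phi^{h'}_{a(z)})_*\,i_z\oplus J^M .
\]
Here $(\Theta^M,J^M)$ is a perturbation datum on $M$, called the \textbf{vertical datum}, and $i_z$ is a positively oriented complex structure on the plane. For transversality we let $i_z$ differ from $i$ on a compact subset of the plane when $z$ lies in the part $\Omega$ of the disc where perturbations are made. As for the data in (F2), the term $da\otimes(h'-h)$ changes the energy estimate of \cite[Lemma 6.3]{Cam} only by a constant.

We take all data to be split with respect to $h$ outside a compact subset of $(-\frac32,\frac52)\times\R$. We use the same vertical data for both profiles, and the same for the operations of $\cF_c$ and $\cF_c^\rel$. On the objects $\gamma\times L$ we use the data of (F2). The category does not depend on these choices up to quasi-equivalence.

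It is convenient to use a model of $\cF$ with repeated objects. Its objects are the pairs $(W,L)$, where $W$ is a cobordism and $L$ is one of its ends, together with a zero object. The datum for $(W_0,L_0),\dots,(W_k,L_k)$ is the vertical datum for $W_0,\dots,W_k$. We usually abbreviate $(W,L)$ to $L$. The objects $(\gamma\times L,L)$ form a full subcategory $\cF_\gamma\subset\cF$. This inclusion is a quasi-equivalence, and $\cF_\gamma$ is the domain of $\bI_\gamma$.

\subsection{The ends functor}

Let $\partial_eW$ be the end of $W$ in the slot $e$, or $0$ if there is none. The chords from $W$ to $W'$ over $b_e$ are exactly the chords from $\partial_eW$ to $\partial_eW'$. Projection onto them is a strict, homologically unital functor $\partial_e:\cF_c\to\cF$. If $\gamma$ has an end in the slot $e$, then $\partial_e\bI_\gamma$ is the inclusion $\cF_\gamma\subset\cF$.

Let $\cB_S=\bigoplus_{e\in S}\cF$ be the category of finitely supported families of objects of $\cF$. The \textbf{ends functor} is
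\[
\partial=(\partial_e)_{e\in S}:\cC_S\longrightarrow\cB_S .
\]
By Lemma~\ref{lem:morita}, the projections identify $HH(\cB_S)$ with $\bigoplus_eHH(\cF)$, and likewise for $HC$. We denote by $\iota_e$ the resulting maps $HH(\cF)\to HH(\partial)$ and $HC(\cF)\to HC(\partial)$.

In negative profile, the chords over the bottlenecks span a sub-bimodule. Its inclusion satisfies
\begin{equation}\label{eq:j}
j:\partial^*(\cB_S)_\Delta\longrightarrow\cF_c^\rel,\qquad
\sigma^{\cF_c}\circ j_*=\sum_{e\in S}\sigma^\cF\circ(\partial_e)_* .
\end{equation}
We keep the notation $\cF_c^\rel$ and $\sigma^{\cF_c}$ for the restrictions to $\cC_S$.

\subsection{The main theorem}

Let $R_n$ be the linearly oriented quiver of type $A_n$ with all paths of length two set to zero. Thus $\cF\otimes R_n$ has objects $(a,L)$ with $1\le a\le n$. The morphisms from $(a,L)$ to $(b,L')$ are $\cF(L,L')$ if $b\in\{a,a+1\}$, and zero otherwise. The operations are those of $\cF$ whenever their target is not zero.

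\begin{thm}\label{thm:main}
Let $S$ be a set of at least two slots. It may be the set of all slots, in which case $\cC_S=\cF_c$.
\begin{enumerate}
\item If $S$ has $N<\infty$ elements, then $\Tw\cC_S$ is quasi-equivalent to $\Tw(\cF\otimes R_{N-1})$.
\item The maps $\iota_e:HH(\cF)\to HH(\partial)$ and $\iota_e:HC(\cF)\to HC(\partial)$ are isomorphisms and do not depend on $e\in S$. Restriction along them is a bijection from weak, respectively strong, relative Calabi--Yau structures on $\partial$ to weak, respectively strong, Calabi--Yau structures on $\cF$.
\item The functor $\partial$ has a strong relative Calabi--Yau structure $\tau$ whose underlying weak structure restricts to $[\sigma^\cF]$ at every end.
\item There is a unique class of bimodule morphisms $\kappa:\Cone(\partial)\to\cF_c^\rel$ with $[\kappa\iota]=[j]$. It is a quasi-isomorphism, and it pulls $[\sigma^{\cF_c}]$ back to the class induced by $\tau$.
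\item For every $\gamma$ with ends in $S$, the map $(\bI^\rel_\gamma)_*:HH(\cF_\gamma)\to HH(\cC_S,\cF_c^\rel)$ is an isomorphism. Pullback along it is a bijection from relative weak Calabi--Yau pairings on $\cC_S$ to weak Calabi--Yau structures on $\cF$. In particular, $[\sigma^{\cF_c}]$ is the only pairing compatible with $[\sigma^\cF]$.
\end{enumerate}
\end{thm}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Gates and crossings}\label{sub:gates}

Let $u:\Sigma\to\C\times M$ be a solution for a datum that is split over some region with respect to $h'$. Its \textbf{shadow} is
\[
w(z)=(\phi^{h'}_{a(z)})^{-1}(\pi(u(z))).
\]
This is the projection of the naturality transformation of \cite{BC14}. Over the split region, $w$ is holomorphic for the structures $i_z$. Let $\partial w$ be the loop formed by the boundary arcs of $w$ and its limits at the punctures. Unique continuation and positivity of intersections give the following facts over the split region.
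\begin{itemize}
\item[(P1)] A non-constant shadow is open on the interior of $\Sigma$, and it is not constant on a boundary arc near a puncture.
\item[(P2)] The winding number of $\partial w$ about a point $q\notin\partial w$ is non-negative. It vanishes only if $q$ is not in the image of $w$.
\end{itemize}

Let $g$ be a point on a ray, near which the data are split, the objects are cylindrical, and $h'$ is a function of $x$ with a non-degenerate maximum at $g$. The curves $\ell_\theta=(\phi_\theta^{h'})^{-1}(\text{ray})$, $0\le\theta\le1$, sweep out a double cone with vertex $g$. We call $g$ a \textbf{gate} if all loops $\partial w$ lie in a set $T$ with two properties: near $g$ it is this double cone, and the two complementary sectors at $g$ lie in unbounded components of $\C\setminus T$. Bottlenecks are always gates. The next lemma collects arguments of \cite{BC14} and \cite[\S6.1]{Cam}.

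\begin{lem}\label{lem:gate}
Let $g$ be a gate, and let $\Sigma$ have exactly one outgoing puncture.
\begin{enumerate}
\item If $w$ is not constant, then no interior point is mapped to $g$, and $\partial w$ does not pass through $g$ from one half of the double cone to the other.
\item If the outgoing puncture lies over $g$, then $w$ is constant.
\item If $w\equiv g$, then $u$ has the same index as its component in $M$, and $u$ is regular if and only if that component is.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By (P2), the image of $w$ misses the two sectors. By (P1), no interior point is mapped to $g$. Consider a small connected neighbourhood of a boundary point or puncture lying over $g$. Its interior is mapped into the double cone minus $g$, and hence into one half.

(2) Since $g$ is a maximum, $\ell_1$ is obtained from $\ell_0$ by turning counterclockwise through an angle $\alpha<\pi/2$. Near the puncture, $w$ is a holomorphic half-strip with boundary on $\ell_0$ and $\ell_1$. If it is not constant, then $w-g$ is asymptotic to a non-zero exponential. At an outgoing puncture, this exponential sweeps out an angle of at least $\pi-\alpha$. Then $w$ meets one of the sectors, which is impossible.

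(3) The linearized operator splits. Its horizontal part is a Cauchy--Riemann operator on a line bundle. Follow the boundary lines counterclockwise around $\Sigma$, and close them up at each puncture by a clockwise turn of less than $\pi$. If the resulting loop has Maslov index $m$, then the operator has index $m+1$. By the argument principle it is injective when $m<0$; see \cite[\S11]{Sei}.

The turn is the short one from $\ell_1$ to $\ell_0$ at every puncture except the outgoing one, where it is the long one from $\ell_0$ to $\ell_1$. With short turns throughout, the loop would be contractible. Thus $m=-1$, and the horizontal operator is bijective for every domain.
\end{proof}

Parts (1) and (2), applied at the bottlenecks, confine the curves to a compact set just as in \cite[Lemma 6.2]{Cam}. Parts (2) and (3) show that a count of curves whose outgoing puncture lies over a gate $g$ is the corresponding count in $M$, with all punctures over $g$. Therefore projection onto the chords over $g$ is a strict functor $\partial_g$ to $\cF$. It preserves units, since these count discs with one output. This applies in particular to $\partial_e=\partial_{b_e}$. The same statement for a negative profile input gives \eqref{eq:j}.

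Next, let $\cZ$ and $\cX$ be two families of objects. Consider discs whose boundary consists of a run of arcs labelled by $\cZ$, followed by a run labelled by $\cX$. Call the two punctures between the runs \textbf{corners}, and assume that all other punctures are positive profile inputs. Suppose that the corresponding parts of $\partial w$ always lie in path-connected sets $T_\cZ$ and $T_\cX$. A \textbf{crossing} is a critical point $g$ of $h'$ with the following properties:
\begin{itemize}
\item near $g$ the data are split, and the two families lie over two transverse arcs;
\item near $g$ the sets $T_\cZ$ and $T_\cX$ lie in double cones that meet only at $g$;
\item the four complementary sectors lie in unbounded components of $\C\setminus T_\cZ$, and also of $\C\setminus T_\cX$;
\item if a run has more than one arc, then $h'$ has a non-degenerate maximum at $g$ along the arc of that family.
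\end{itemize}

\begin{lem}\label{lem:cross}
Given finitely many crossings, there is an integer-valued function $A$ on them with the following property. Suppose that the $\cZ$-run of a solution goes counterclockwise from the crossing $g$ to the crossing $g'$. Then $A(g)\ge A(g')$, with equality only if $w$ is constant. Lemma~\ref{lem:gate}(3) holds for constant shadows at crossings.
\end{lem}

\begin{proof}
Choose a test point in each sector at each crossing, and fix one crossing $g_0$. Form a loop by going from $g$ to $g_0$ in $T_\cZ$ and returning in $T_\cX$. Let $A(g)$ be the sum of the winding numbers of this loop about the test points. A loop contained in $T_\cZ$ alone, or in $T_\cX$ alone, does not wind about any test point. Hence $A$ is well defined, and the winding numbers of $\partial w$ add up to $A(g)-A(g')$. By (P2), this is non-negative.

Suppose that the sum is zero and that $w$ is not constant. Then $w$ misses the four sectors at $g$, and no interior point is mapped to $g$. A neighbourhood of the corner is therefore mapped into one half of one double cone. The adjacent boundary arc that belongs to the other family is then mapped to $g$. This contradicts (P1).

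For a constant shadow, compute $m$ as in Lemma~\ref{lem:gate}. The punctures inside the runs contribute short turns. The two corners together contribute a clockwise half-turn. Again $m=-1$.
\end{proof}

\subsection{Transversality}\label{sub:trans}

\begin{lem}\label{lem:trans}
Consider a family of objects, a function $h'$, and a compact set $K\subset(-\frac32,\frac52)\times\R$ outside of which the objects are products of plane curves with Lagrangians in $M$. Suppose that every chord lies over the interior of $K$, over a gate, or over a crossing. Then consistent data that are split outside $K$ can be chosen to be regular. The Floer data need to be non-split only over a neighbourhood of the set where the objects are not products.
\end{lem}

\begin{proof}
We use the induction of \cite[Lemma 6.4]{Cam}, choosing the vertical data at the same time. Each tuple of cobordisms has finitely many tuples of ends, so generic vertical data are regular for all of them.

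A Floer strip that enters the non-split region is made regular by perturbing $J$ there. Any other strip is the product of a regular strip in $M$ and a strip in the plane. The latter is automatically regular \cite[\S13a]{Sei}.

For stable discs, a solution with constant shadow at a gate or crossing is regular by Lemmas~\ref{lem:gate} and~\ref{lem:cross}. For any other solution, there is an open subset of $\Omega$ that is either mapped into the interior of $K$, or mapped into the split region with $dw\ne0$. In the first case all Hamiltonian perturbations are available. In the second, the variations of $i_z$ span the horizontal directions and the variations of $\Theta^M$ span the vertical ones. In both cases, an element of the universal cokernel vanishes on an open set, and so it is zero.
\end{proof}

\subsection{Generation by arcs}

Let $S=\{e_1<\dots<e_N\}$ be finite. Choose an embedded curve $\beta_a$ from $e_a$ to $e_{a+1}$ for each $1\le a<N$.

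\begin{prop}\label{prop:adj}
For every $W\in\cC_S$, the map
\[
\partial_{e_{a+1}}:\cC_S(\beta_a\times L,W)\longrightarrow\cF(L,\partial_{e_{a+1}}W)
\]
is a quasi-isomorphism.
\end{prop}

\begin{proof}
Put $e=e_a$ and $e'=e_{a+1}$. Since $\partial_{e'}$ is a functor, (F3) allows us to isotope $\beta_a$ and to choose the Floer datum. If $e$ and $e'$ lie on the same side, let $\beta_a$ make a U-turn between their rays, outside a box for $W$. Otherwise let it leave the two rays outside the box and pass above the box. Choose the datum to be split outside the box, with $h'$ strictly monotone along each ray between the bottleneck and the box.

On that part of a ray, $(\phi^{h'}_1)^{-1}$ pushes left rays up and right rays down. Thus the ray $e$ is pushed towards the side on which $\beta_a$ leaves it, and the ray $e'$ is pushed away from that side. We can therefore arrange that the chords lie over $b_{e'}$, over $b_e$, and over a single further point $m$ where $\beta_a$ meets the pushed ray $e$. There are no chords over $b_e$ or $m$ if $\partial_eW=0$.

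The kernel of the surjection $\partial_{e'}$ is spanned by the chords over $b_e$ and $m$. Consider a strip with both ends among these. By (P1) and (P2), its shadow is either constant or a biholomorphism onto the thin bigon from $b_e$ to $m$. In the second case, a rigid strip has a stationary component in $M$. Hence the kernel is the cone of the identity of $\cF(L,\partial_eW)$, and it is acyclic.
\end{proof}

\begin{prop}\label{prop:zero}
Let $X\in\Tw\cC_S$. If $\partial_eX\simeq0$ for all $e\ne e_1$, then $X\simeq0$.
\end{prop}

\begin{proof}
Let $X_1,\dots,X_n$ be the constituents of $X$. Let $B$ be a common box, lying in $|x-\frac12|<\frac34$ and meeting all the rays of $S$. We use test objects $Z$ of two types.

\emph{Type I.} Here $Z=\gamma\times L$, where $\gamma$ has one left end and one right end, both below $B$. It rises across all the left rays of $S$, passes above $B$, and descends across all the right rays. It meets each ray once and transversely.

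\emph{Type II.} Here $Z$ is the image of some $W\in\cC_S$ under the shear $(x,y)\mapsto(x,y+k(x))$. The function $k$ is supported in $[-\frac34,\frac74]$ and is a large constant on $[-\frac14,\frac54]$, so that the body of $Z$ lies above $B$. On $(-\frac34,-\frac14)$ it first takes values in $(-1,0)$, and then increases through $0$ with positive derivative. On $(\frac54,\frac74)$ it has negative derivative. By (F3), $Z$ is isomorphic to $W$. The strands of $\pi(Z)$ cross the rays transversely. Moving inwards, each strand leaves its own ray downwards on the left, and upwards on the right.

For a given $\pi(Z)$, choose $h'$ to be $C^2$-close to $h$ and to depend only on $x$ near the rays. We require its critical points on each ray outside $B$ to be non-degenerate. Its maxima there must be exactly the bottleneck and the points where $\pi(Z)$ crosses the ray. If a strand of $Z$ leaves the ray, the outermost minimum must lie further in than the point of departure. The strand then leaves the ray on the side opposite to the push-off. Consequently, all chords from $Z$ to $X_i$ lie over the points where $\pi(Z)$ crosses a ray, or over bottlenecks. Bottleneck chords occur only for Type II.

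Replace the $X_i$ by copies, using (F3). By Lemma~\ref{lem:trans}, we can take the data on tuples formed from $Z$ and these copies to be split with respect to $h'$, outside the boxes and small discs about the minima. The Floer data are split over these discs too.

\emph{Step 1. If $g$ is a maximum on the ray $e$, then $\partial_gX\simeq0$ if and only if $\partial_eX\simeq0$.} For tuples of the $X_i$, every such maximum is a gate. Call the part of the ray from its innermost gate outwards the collar. By Lemma~\ref{lem:gate}(1) and (2), a curve whose output lies over the collar has all its inputs over the collar. So the chords over the collar span a quotient category, through which every $\partial_g$ on this ray factors.

The differential of this quotient is as in (F2). A chord over a maximum is sent to its vertical differential plus its copies over the adjacent minima of the collar. Hence each $\partial_g$ is a quasi-isomorphism on the morphism complexes of the quotient. It follows that the endomorphism complexes of $\partial_gX$ and $\partial_eX$ are quasi-isomorphic, which proves the claim.

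\emph{Step 2. The complex $\hom(Z,X)$ has a finite filtration whose graded pieces are sums of complexes $\hom(\partial_eZ,\partial_eX)$ and $\hom(L_g,\partial_gX)$.} Here $g$ runs over the points where $\pi(Z)$ crosses a ray, and $L_g$ is the Lagrangian of the strand through $g$.

The kernel of $\partial$ is a subcomplex spanned by the chords over the points $g$. The quotient is $\bigoplus_e\hom(\partial_eZ,\partial_eX)$. Let $T_\cX$ be the union of $B$ and the regions swept out by the rays under $(\phi^{h'}_\theta)^{-1}$, $0\le\theta\le1$. Define $T_\cZ$ in the same way from $Z$. Each of these sets is contained in a thin neighbourhood of a box with disjoint strands attached, or of a single embedded curve. So the points $g$ are crossings. The differential of $\hom(Z,X)$ counts discs whose $\cZ$-run is a single arc. By Lemma~\ref{lem:cross}, the function $A$ filters the kernel. Its graded pieces count constant shadows, so they are sums of the complexes $\hom(L_g,\partial_gX)$.

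\emph{Step 3.} Let $Z$ be of Type I. The curve $\gamma$ is isotopic to a curve that stays below $B$ and below the rays. Hence $\hom(Z,X)$ is acyclic. By Step 1, all the graded pieces except the one on the ray $e_1$ are acyclic. So this piece, $\hom(L,\partial_gX)$, is acyclic too. As $L$ is arbitrary, $\partial_gX\simeq0$, and Step 1 gives $\partial_{e_1}X\simeq0$.

Now let $Z$ be of Type II. All the graded pieces are acyclic. Thus $\hom(W,X)$ is acyclic for every $W\in\cC_S$, and $X\simeq0$.
\end{proof}

\begin{prop}\label{prop:gen}
Every object of $\cC_S$ is isomorphic in $H(\Tw\cC_S)$ to a twisted complex over the objects $\beta_a\times L$.
\end{prop}

\begin{proof}
Proposition~\ref{prop:adj} extends to twisted complexes in both arguments. Suppose that $X\in\Tw\cC_S$ satisfies $\partial_{e_b}X\simeq0$ for $b>a+1$. Choose $Y\in\Tw\cF_{\beta_a}$ with an isomorphism $Y\to\partial_{e_{a+1}}X$. This isomorphism lifts to a closed morphism $\bI_{\beta_a}Y\to X$. The cone $X'$ of the lift satisfies $\partial_{e_b}X'\simeq0$ for $b>a$.

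Start with the given object and apply this construction for $a=N-1,\dots,1$. By Proposition~\ref{prop:zero}, the last cone is zero.
\end{proof}

Define a subcategory $\cA\subset\cC_S$ with objects $\beta_a\times L$. We call the objects with a given $a$ the $a$-th \textbf{block}. The morphisms from $\beta_a\times L$ to $\beta_b\times L'$ are
\[
\begin{cases}
\bI_{\beta_a}\cF(L,L')&\text{if }a=b,\\
\cC_S(\beta_a\times L,\beta_b\times L')&\text{if }a<b,\\
0&\text{if }a>b.
\end{cases}
\]
These spaces are closed under the operations, because $\bI_{\beta_a}$ is strict. By Proposition~\ref{prop:adj},
\begin{equation}\label{eq:homs}
H\cC_S(\beta_a\times L,\beta_b\times L')\cong
\begin{cases}HF(L,L')&\text{if }b\in\{a,a+1\},\\0&\text{otherwise,}\end{cases}
\end{equation}
and the isomorphism is induced by $\partial_{e_{a+1}}$. Thus $\cA\subset\cC_S$ is full and faithful on homology. By Proposition~\ref{prop:gen}, it satisfies the hypotheses of Lemma~\ref{lem:morita}.

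\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Send $\beta_a\times L$ to $(a,L)$. On morphisms from block $a$ to block $b$, use $\partial_{e_{a+1}}$ if $b\in\{a,a+1\}$, and zero otherwise. On block $a$ itself, the functors $\partial_{e_a}$ and $\partial_{e_{a+1}}$ agree. So this defines a strict functor $\cA\to\cF\otimes R_{N-1}$. It is a quasi-equivalence by \eqref{eq:homs}.
\end{proof}

\subsection{The cyclic lift on $M$}

The next result is Ganatra's \cite[Theorem 2]{Gan}. He states it for $\Z$- and $\Z/2$-graded categories. We therefore include a version of his argument for ungraded ones.

\begin{prop}\label{prop:cyclic}
The class $[\sigma^\cF]$ is the restriction of a class in $HC(\cF)^\vee$.
\end{prop}

\begin{proof}
Fix a cyclic sequence of $m+1$ objects. Let $P^k$ be the space of configurations $(z_0,\dots,z_m;\epsilon)$, modulo simultaneous rotation. Here the $z_i$ are cyclically ordered points on the unit circle, and $\epsilon=(\epsilon_0,\dots,\epsilon_k)\in S^{2k+1}\subset\C^{k+1}$. This space parametrizes discs with $m+1$ inputs and an interior marked point at $0$. We compactify it by allowing discs to bubble off at the boundary.

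Rotations act freely on $\epsilon$. Hence no configuration, broken or not, is fixed by a non-trivial cyclic relabelling. We can therefore choose strip-like ends and perturbation data inductively so that they are invariant under relabelling, consistent with the data of $\cF$, and compatible with the inclusions $P^{k-1}\subset P^k$. We can also make them regular on the following countably many cells and their faces.

The cell of the letter $z_i$ is given by $\epsilon_k\in\R_{\ge0}z_i$. The cell of a gap is given by requiring $\epsilon_k$ to lie in the closed sector over the corresponding arc of the circle. Define $\sigma_{2k}$ on a word with a marked letter by counting rigid solutions over the cell of that letter. Define $\sigma_{2k+1}$ on a word with a marked gap in the same way.

Consider the one-dimensional moduli spaces. A holomorphic disc or sphere bubble lowers the index by at least two, so by regularity none occurs. Over the cell of a letter, breaking gives the differential of $CC(\cF)$. For $k\ge1$ there is also the face $\epsilon_k=0$, which is the union of the cells of all the gaps in $P^{k-1}$. Over the cell of a gap, the loci where $\epsilon_k=0$ or where the marked gap collapses have codimension two. Breaking therefore gives the differential of $CC'(\cF)$, and the two remaining faces are the cells of the adjacent letters.

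Thus $(\sigma_q)_{q\ge0}$ is a cocycle on the cyclic complex. For $k=0$, the cell of a letter is the parameter space that defines $\sigma^\cF$. Hence $[\sigma_0]=[\sigma^\cF]$.
\end{proof}

\subsection{Relative Hochschild homology and non-degeneracy}

The complexes attached to an infinite $S$ are the directed unions of those attached to its finite subsets, and any two objects lie in some $\cC_{S'}$ with $S'\subset S$ finite. So we may take $S$ finite when we compute homology or check non-degeneracy.

\begin{proof}[Proof of Theorem~\ref{thm:main}(2) and (3)]
A cyclic word in $\cA$ stays in one block. By Lemma~\ref{lem:morita}, $HH(\cC_S)=HH(\cF)^{\oplus(N-1)}$. The map $\partial_*$ to $HH(\cF)^{\oplus N}$ sends the $a$-th summand diagonally into the summands $a$ and $a+1$. It is injective. All the $\iota_e$ induce the same isomorphism from $HH(\cF)$ onto its cokernel, which is $HH(\partial)$. The same argument applies to $HC$.

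Now let $\tau\in HH(\partial)^\vee$, and put $\sigma=\iota_e^*\tau$. If $\tau$ is a weak relative structure, then $\sigma$ is non-degenerate by definition. Conversely, let $\sigma$ be non-degenerate. It suffices to check the pairing between $H\cC_S(X,Y)$ and $H\Cone(\partial)(Y,X)$ for $X=\beta_a\times L$ and $Y=\beta_b\times L'$.

By \eqref{eq:homs}, $\partial$ is injective on homology for these objects. Hence $H\Cone(\partial)(Y,X)$ is the cokernel of
\[
H\cC_S(Y,X)\longrightarrow\bigoplus_eHF(\partial_eY,\partial_eX).
\]
The pairing of $x$ with the class of $(y_e)$ is $\sum_e\sigma(\mu_2(\partial_ex,y_e))$. There are three cases.
\begin{itemize}
\item If $b=a$, then $x$ ranges over $HF(L,L')$, and the cokernel is $HF(L',L)^{\oplus2}$ modulo the diagonal. The pairing is $\sigma(\mu_2(x,y_{e_a}+y_{e_{a+1}}))$.
\item If $b=a+1$, then $x$ ranges over $HF(L,L')$, and the cokernel is $HF(L',L)$. The pairing is $\sigma(\mu_2(x,y_{e_{a+1}}))$.
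\item In all other cases both spaces vanish. For $b=a-1$, this is because the displayed map is an isomorphism.
\end{itemize}
The pairing is perfect in each case. This proves the bijection for weak structures. The bijection for strong structures follows, since the maps $\iota_e$ commute with $HH\to HC$. Part (3) now follows from Proposition~\ref{prop:cyclic} and (F1).
\end{proof}

\begin{lem}\label{lem:coeff}
The maps $HH(\cC_S,\partial_e^*\cF_\Delta)\to HH(\cF)$ and $HH(\cC_S,\Cone(\partial))\to HH(\partial)$ are isomorphisms.
\end{lem}

\begin{proof}
The second claim follows from the first by the five lemma. For the first, replace $\cC_S$ by $\cA$ using Lemma~\ref{lem:morita}. Only the blocks with an end at $e$ occur in $CC(\cA,\partial_e^*\cF_\Delta)$. If there is just one such block, the claim is immediate.

Otherwise there are two consecutive blocks, $\cA'$ and $\cA''$. The words contained in $\cA''$ form a subcomplex, and this maps quasi-isomorphically to $CC(\cF)$. Let $\mathcal P$ be the bimodule of morphisms from $\cA'$ to $\cA''$. The quotient complex is $CC(\cA',\cQ)$, where $\cQ$ is the cone of the multiplication map
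\[
\mathcal P\otimes_{\cA''}\partial_e^*\cF_\Delta\longrightarrow\partial_e^*\cF_\Delta .
\]
By \eqref{eq:homs}, $\partial_e$ is a quasi-isomorphism on $\mathcal P$. It is also a quasi-equivalence from $\cA''$ to $\cF$. So the multiplication is a quasi-isomorphism. Hence $\cQ$ and $CC(\cA',\cQ)$ are acyclic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(4) and (5)]
By (F1) and part (3), the classes $[\sigma^{\cF_c}]$ and $\tau$ determine quasi-isomorphisms
\[
\varphi:\cF_c^\rel\to\cC_S^\vee,\qquad\psi:\Cone(\partial)\to\cC_S^\vee .
\]
Both $\varphi j$ and $\psi\iota$ correspond to the class of $\sum_e\sigma^\cF\circ(\partial_e)_*$; for the first, this is \eqref{eq:j}. Quasi-isomorphisms of $A_\infty$-bimodules over a field are invertible up to homotopy. So $\kappa=\varphi^{-1}\psi$ is a quasi-isomorphism with $[\kappa\iota]=[j]$, and it pulls $[\sigma^{\cF_c}]$ back to the class induced by $\tau$.

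By Lemma~\ref{lem:coeff} and part (2), the map
\[
\iota_*:HH(\cC_S,\partial^*(\cB_S)_\Delta)\to HH(\cC_S,\Cone(\partial))
\]
is surjective. Thus a class of morphisms $\Cone(\partial)\to\cC_S^\vee$ is determined by its composite with $\iota$. If $[\kappa'\iota]=[j]$, it follows that $[\varphi\kappa']=[\psi]$, and so $[\kappa']=[\kappa]$. This proves (4).

For (5), let $e$ be the slot of $o_1$, and let $i_1(x)=x^{(1,-)}$. This is the pullback along $\bI_\gamma$ of the $e$-component of $j$. By the formula for the differential in (F2), both $i_1$ and $i_\rel$ are quasi-isomorphisms to $\bI_\gamma^*\cF_c^\rel$. For $i_\rel$, we use that the number of odd indices is odd.

Under the isomorphisms given by $\kappa$ and Lemma~\ref{lem:coeff}, the composite $(\bI_\gamma)_*(i_1)_*$ is $\iota_e$. It is therefore an isomorphism. Hence so are $(\bI_\gamma)_*$ and $(\bI_\gamma^\rel)_*=(\bI_\gamma)_*(i_\rel)_*$.

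Finally, take a class in $HH(\cC_S,\cF_c^\rel)^\vee$. By part (2), it is non-degenerate if and only if its pullback along $\bI_\gamma$ and $i_1$ is non-degenerate. Since $i_1$ and $i_\rel$ are both quasi-isomorphisms, we may replace $i_1$ by $i_\rel$ in this criterion. This proves (5).
\end{proof}

\section{Cone decompositions and duality}\label{sec:cone}

Let $W:\emptyset\to(L_1,\dots,L_s)$ be a cobordism with ends on the left. We space the ends so that $L_i$ lies at height $y_i=2i$. Let $B$ be a box for $W$. The curve $\gamma_j$ comes from the left at height $2j+1$ and descends along a fixed vertical line to the left of $B$. It crosses the ends $j,\dots,1$ at points $p_j,\dots,p_1$, and it leaves to the right below $B$. Following \cite[\S7.2]{Cam}, put
\[
\cM^l_j=\bI_{\gamma_j}^*\bY^l_{\cF_c}(W),\qquad
\cM^r_j=\bI_{\gamma_j}^*\bY^r_\rel(W),\qquad
\delta_{W,j}=\bI_{\gamma_j}^*(\delta_0^{\cF_c})_W .
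\]
Thus $\cM^l_j(L)$ is the positive profile Floer complex of $(\gamma_j\times L,W)$, and $\cM^r_j(L)$ is the negative profile complex of $(W,\gamma_j\times L)$. The morphism $\delta_{W,j}$ goes from $\cM^l_j$ to $(\cM^r_j)^\vee$. Set $\cM^l_0=\cM^r_0=0$.

\begin{thm}\label{thm:cone}
For the data described below and $1\le j\le s$, grouping the chords by the points $p_i$ gives short exact sequences of modules
\begin{gather*}
0\to\cM^l_{j-1}\to\cM^l_j\to\bY^l_\cF(L_j)\to0,\\
0\to\bY^r_\cF(L_j)\to\cM^r_j\to\cM^r_{j-1}\to0 .
\end{gather*}
The triple $(\delta_{W,j-1},\,\delta_{W,j},\,(\delta^\cF_0)_{L_j})$ is a morphism from the first sequence to the dual of the second. The connecting morphisms $\nu_j:\bY^l_\cF(L_j)\to\cM^l_{j-1}$ and $\xi_j:\cM^r_{j-1}\to\bY^r_\cF(L_j)$ satisfy
\begin{equation}\label{eq:square}
\delta_{W,j-1}\circ\nu_j\simeq\xi_j^\vee\circ(\delta^\cF_0)_{L_j}.
\end{equation}
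Moreover, $\nu_s$ and $\xi_s$ are quasi-isomorphisms.
\end{thm}

The first sequence is the one from which Biran and Cornea obtain their triangles. The second gives the triangles stated without proof in \cite[Theorem 7.2]{Cam}. The case $j=1$ gives $\delta_{W,1}=(\delta_0^\cF)_{L_1}$. The cases $1<j<s$ give morphisms of exact triangles, and \eqref{eq:square} for $j=s$ compares the two descriptions of $L_s$. These are the three assertions of \cite[Conjecture 7.3]{Cam}, read with the indices that make the maps composable.

\begin{proof}
\emph{The data.} Choose $x_0$ between the vertical line and $B$, and put
\[
V_j=\{x<x_0,\ y>y_j\}.
\]
We take $\gamma_j$ to agree with $\gamma_s$ outside $V_j$ and near the frontier of $V_j$.

For $\gamma_s$, choose the function $h'$ of (F2) so that $p_1,\dots,p_s$ are among its maxima. We can arrange that it vanishes near $B$, and that it vanishes to first order along the rays of $W$ for $x\ge-1$. On tuples made of $W$ and objects $\gamma_s\times L$, use regular data that are split outside $B$ and small discs about the minima. These exist by Lemma~\ref{lem:trans}.

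For $\gamma_j$, use a function and data of the same kind. We take them to agree with those for $\gamma_s$ outside $V_j$ and near its frontier, with the same vertical data. This identifies all the categories $\cF_{\gamma_j}$.

\emph{The filtration.} Let $\cZ$ consist of the objects $\gamma_j\times L$, and let $\cX=\{W\}$. The points $p_i$ are crossings. Suppose that the $\cZ$-run of a solution goes from $p_i$ to $p_{i'}$. Consider the winding numbers of $\partial w$ in the strip $x\le x_0$, away from $T_\cZ\cup T_\cX$. They vanish except to the right of $\gamma_j$, between the rays $i$ and $i'$. There they equal $+1$ if $i>i'$, and $-1$ if $i<i'$. By (P2) and Lemma~\ref{lem:cross}, we have $i\ge i'$, and equality holds only for constant shadows.

The corner at $p_i$ and the corner at $p_{i'}$ are, respectively:
\begin{itemize}
\item the module input and the output, for $\cM^l_j$;
\item the output and the module input, for $\cM^r_j$;
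\item the input from $\cM^l_j$ and the input from $\cM^r_j$, for $\delta_{W,j}$.
\end{itemize}
Therefore the chords over $p_1,\dots,p_{j-1}$ span a submodule of $\cM^l_j$, and their duals span a submodule of $(\cM^r_j)^\vee$. The morphism $\delta_{W,j}$ carries the first into the second.

The structure maps of the two quotients, and the induced morphism between them, count solutions with constant shadow $p_j$. Such a solution picks out from each category input $\bI_{\gamma_j}(x)$ its copy over $p_j$. By Lemma~\ref{lem:cross}, the counts equal the corresponding counts in $M$. So the quotients are $\bY^l_\cF(L_j)$ and $\bY^r_\cF(L_j)^\vee$, and the induced morphism is $(\delta_0^\cF)_{L_j}$.

\emph{Comparison of the curves $\gamma_j$.} Consider a solution for $\gamma_j$ or for $\gamma_s$, with both corners among $p_1,\dots,p_j$. We claim that its shadow avoids $V_j$. This is clear if the shadow is constant.

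Otherwise, note that the data are split near the frontier of $V_j$. Every point of the frontier is a limit of points with winding number zero. By (P1) and (P2), no interior point of $\Sigma$ is mapped to the frontier. On the other hand, $w$ covers a point with winding number $+1$, and this point lies below $V_j$. Since the interior of $\Sigma$ is connected, the claim follows.

Hence the solutions for $\gamma_j$ are exactly the solutions for $\gamma_s$ with corners among $p_1,\dots,p_j$. In particular, they are regular. The two submodules found above are therefore $\cM^l_{j-1}$ and $(\cM^r_{j-1})^\vee$, and $\delta_{W,j}$ restricts to $\delta_{W,j-1}$. This gives the exact sequences and the morphism between them.

\emph{The connecting morphisms.} The chords split both sequences as vector spaces. In this splitting, $\nu_j$ and $\xi_j^\vee$ are the off-diagonal parts of the module structures. Let $\eta_j$ be the off-diagonal part of $\delta_{W,j}$. The off-diagonal part of the equation $\mu_1(\delta_{W,j})=0$ reads
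\[
\delta_{W,j-1}\circ\nu_j+\xi_j^\vee\circ(\delta^\cF_0)_{L_j}=\mu_1(\eta_j).
\]
This proves \eqref{eq:square}.

Finally, $\gamma_s$ is isotopic to a curve that passes above and to the right of $B$ and misses $\pi(W)$. By (F3), $\cM^l_s$ is acyclic. By (F1), so is $\cM^r_s$. Therefore $\nu_s$ and $\xi_s$ are quasi-isomorphisms.
\end{proof}

\begin{thebibliography}{BD21}

\bibitem[BC13]{BC13} P.~Biran and O.~Cornea, \emph{Lagrangian cobordism.~I}, J. Amer. Math. Soc. 26 (2013).

\bibitem[BC14]{BC14} P.~Biran and O.~Cornea, \emph{Lagrangian cobordism and Fukaya categories}, Geom. Funct. Anal. 24 (2014); corrected version, arXiv:1304.6032.

\bibitem[BC17]{BC17} P.~Biran and O.~Cornea, \emph{Cone-decompositions of Lagrangian cobordisms in Lefschetz fibrations}, Selecta Math. 23 (2017); arXiv:1504.00922.

\bibitem[Bos]{Bos} V.~Bosshard, \emph{Lagrangian cobordisms in Liouville manifolds}, J. Topol. Anal.

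\bibitem[BD19]{BD19} C.~Brav and T.~Dyckerhoff, \emph{Relative Calabi--Yau structures}, Compos. Math. 155 (2019); arXiv:1606.00619.

\bibitem[BD21]{BD21} C.~Brav and T.~Dyckerhoff, \emph{Relative Calabi--Yau structures II: shifted Lagrangians in the moduli of objects}, Selecta Math. 27 (2021); arXiv:1812.11913.

\bibitem[Cam]{Cam} E.~Campling, \emph{Fukaya categories of Lagrangian cobordisms and duality}, arXiv:1902.00930.

\bibitem[Chr]{Chr} M.~Christ, \emph{Relative Calabi--Yau structures and perverse schobers on surfaces}, J. Noncommut. Geom. (2026); arXiv:2311.16597.

\bibitem[Gan]{Gan} S.~Ganatra, \emph{Cyclic homology, $S^1$-equivariant Floer cohomology, and Calabi--Yau structures}, Geom. Topol. 27 (2023); arXiv:1912.13510.

\bibitem[GPS]{GPS} S.~Ganatra, J.~Pardon and V.~Shende, \emph{Sectorial descent for wrapped Fukaya categories}, J. Amer. Math. Soc. 37 (2024); arXiv:1809.03427.

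\bibitem[Kel]{Kel} B.~Keller, \emph{On the cyclic homology of exact categories}, J. Pure Appl. Algebra 136 (1999).

\bibitem[KL]{KL} C.~Kuo and W.~Li, \emph{Relative Calabi--Yau structure on microlocalization}, arXiv:2408.04085.

\bibitem[MS]{MS} J.~Ma and J.~M.~Sabloff, \emph{Weak relative Calabi--Yau structures for Legendrian contact homology}, arXiv:2509.02485.

\bibitem[Mil]{Mil} J.~G.~Miller, \emph{An algebraic framework for Lagrangian quantum field theory}, arXiv:2611.39614.

\bibitem[Sei]{Sei} P.~Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, European Mathematical Society, 2008.

\bibitem[She]{She} N.~Sheridan, \emph{On the Fukaya category of a Fano hypersurface in projective space}, Publ. Math. Inst. Hautes \'Etudes Sci. 124 (2016).

\bibitem[Tan]{Tan} H.~L.~Tanaka, \emph{The Fukaya category pairs with Lagrangian cobordisms}, arXiv:1607.04976.

\bibitem[To\"e]{Toe} B.~To\"en, \emph{Derived algebraic geometry}, EMS Surv. Math. Sci. 1 (2014).

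\end{thebibliography}

\end{document}
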